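# A short proof of Notaro's game characterization of Baire class one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Notaro associated a game $G(f)$ with each function $f$ between separable metrizable spaces. Player II has a winning strategy exactly when $f$ is of Baire class 1, and Player I has one exactly when some nonempty compact restriction of $f$ has no point of continuity. We prove the four implications directly from the definitions, in the same weak set theory. The proof does not use Baire's grand theorem, the Baire category theorem, approximation by continuous functions, or ordinals. With the axiom of choice it extends to nonseparable metrizable domains, which answers a question of Notaro.

## 1. Introduction

Let $X,Y$ be nonempty metrizable spaces. A function $f\colon X\to Y$ is of *Baire class 1* if preimages of open sets are $F_\sigma$.

In round $n=0,1,\dots$ of the game $G(f)$, Player I plays a nonempty open set $U_n\subseteq X$, subject to $U_0\supseteq U_1\supseteq\cdots$. Player II answers with a point $y_n\in f(X)$. Write $U_n\to x$ if the sets $U_n$ form a neighbourhood base at $x$. Player I wins if $U_n\to x$ for some $x\in X$ and $(y_n)$ does not converge to $f(x)$. Otherwise Player II wins.

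Except in Section 4, we work in $\mathsf{ZF}+\mathsf{AC}_\omega(\mathbb R)$, where $\mathsf{AC}_\omega(\mathbb R)$ is countable choice for sets of reals. This is the setting of [12], and it allows the theorem to be applied under the axiom of determinacy.

**Theorem 1** (Notaro [12, Theorems 2.2 and 2.3]). *Let $X,Y$ be nonempty separable metrizable spaces and let $f\colon X\to Y$.*

**(a)** *Player II has a winning strategy in $G(f)$ if and only if $f$ is of Baire class 1.*

**(b)** *Player I has a winning strategy in $G(f)$ if and only if there is a nonempty compact $K\subseteq X$ such that $f|K$ has no point of continuity.*

### Previous proofs

For zero-dimensional Polish spaces, the corresponding results concern Duparc's eraser game [8]. Carroy [5] proved that game determined. He, and Camerlo and Duparc [4], gave game proofs of Baire's grand theorem in that setting.

Kiss [11] treated arbitrary Polish spaces, using Baire's grand theorem, a transfinite derivative and a category argument. Balcerzak, Natkaniec and Szuca [1] shortened his construction for Player II. They assume choice and invoke the Lee–Tang–Zhao characterization of Baire class 1 by gauges. Iovino [10, Proposition 2.2] gives a short treatment of bounded real functions on compact metric spaces. It uses continuous approximations, Baire's grand theorem and category.

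The only proof of the whole of Theorem 1 that I know is Notaro's.

### What is new

The contribution is a proof of Theorem 1 in which each implication is short, elementary and independent of the other three.

| Implication | Proof in [12] | Proof here |
|---|---|---|
| Class 1 $\Rightarrow$ II wins | Embedding in $\mathbb R^{\mathbb N}$, the Lebesgue–Hausdorff–Banach theorem, and a recursive strategy with error estimates | Satisfy as many requirements from a list as possible, in order |
| II wins $\Rightarrow$ class 1 | An open scheme and two claims | The same idea, as one identity |
| $K$ exists $\Rightarrow$ I wins | Baire category and an oscillation lemma, then a waiting strategy | A waiting strategy played directly on $K$ |
| I wins $\Rightarrow$ $K$ exists | Transfer of the strategy to a compact subspace, part (a), and Baire's grand theorem | One decreasing sequence of compact sets |

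Several ideas are borrowed. The strategy in §2.1 is in the spirit of Gold's identification by enumeration [9]. Relatives of (a) are known in learning theory [2] and for limit computability [6]. Section 2.2 streamlines Notaro's argument, which is a form of the locking-sequence argument of [3].

The waiting strategy in §2.3 comes from Carroy and Kiss. Here its threshold varies with the position, which removes the category argument. The space $P$ and the map $\varphi$ in §2.4 are Notaro's. The argument with boxes replaces the rest of his proof of that implication.

Section 3 recovers the determinacy theorems of [12]. Section 4 removes the separability of $X$, a result that to my knowledge is new.

## 2. Proof of Theorem 1

Replace $Y$ by $f(X)$; this changes neither the game nor the properties in the theorem. Fix:

- bounded compatible metrics on $X$ and $Y$, both written $d$;
- countable bases $\mathcal B$ of $X$ and $\mathcal V$ of $Y$, consisting of nonempty sets, with $Y\in\mathcal V$;
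- a dense set $Q=\{q_0,q_1,\dots\}\subseteq Y$.

Points of these spaces, and sequences of closed subsets, are coded by reals through the bases. We use $\mathsf{AC}_\omega(\mathbb R)$ only to obtain $Q$, the list in §2.1 and the set $D$ in §2.3. Every choice in a strategy or recursion is from a fixed countable set, and we take the first suitable element.

### 2.1. If $f$ is of Baire class 1, then II wins

Write each $f^{-1}(V)$, for $V\in\mathcal V$, as a countable union of closed sets. This gives a list of pairs $(F_i,V_i)_{i\in\mathbb N}$, with $F_i$ closed and $V_i\in\mathcal V$, such that
$$f^{-1}(V)=\bigcup\{F_i: V_i=V\}\qquad(V\in\mathcal V).$$
In round $n$, *requirement $i$* on a point $y\in Y$ is:
$$\text{if } F_i \text{ meets } U_n,\text{ then } y\in V_i .$$
Player II takes the largest $m\le n$ such that some point satisfies all requirements $i<m$, and plays such a point. These points form an open set, so the move can be taken in $Q$.

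Suppose that $U_n\to x$ and $f(x)\in V\in\mathcal V$. Take $k$ with $x\in F_k$ and $V_k=V$. For all sufficiently large $n>k$, the set $U_n$ misses each of the closed sets $F_0,\dots,F_k$ that does not contain $x$. Then $f(x)$ satisfies requirements $0,\dots,k$, so $y_n$ does too. Since $F_k$ meets $U_n$, this gives $y_n\in V$. Hence $y_n\to f(x)$. ∎

### 2.2. If II wins, then $f$ is of Baire class 1

Let $\sigma$ be a winning strategy for II. A *position* is a decreasing sequence $p=(U_0,\dots,U_n)$ from $\mathcal B$ with $\operatorname{diam}U_i\le 2^{-i}$ for each $i$. Write $U_p$ for its last set and $|p|$ for its length. There are countably many positions, and the sets $U_p$ cover $X$. If $x\in U_p$, then $p$ can be extended indefinitely through positions whose sets contain $x$. Every play obtained in this way converges to $x$.

Let $C\subseteq Y$ be nonempty and closed. For each position $p$, define the open set
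$$W_p=\bigcup\bigl\{U_r : r \text{ is a position properly extending } p,\ \ d(\sigma(r),C)<2^{-|p|}\bigr\}.$$
We claim that
$$f^{-1}(Y\setminus C)=\bigcup_p\,(U_p\setminus W_p). \tag{1}$$
This suffices, since the right side is $F_\sigma$.

Suppose that $f(x)\in C$ and $x\in U_p$. Extend $p$ as above to a play converging to $x$. The answers of $\sigma$ tend to $f(x)$, so $x\in W_p$.

Conversely, suppose that $x\in W_p$ whenever $x\in U_p$. We can then find positions $p_0,p_1,\dots$, each properly extending the previous one, with $x\in U_{p_k}$ and $d(\sigma(p_{k+1}),C)<2^{-|p_k|}$. Their union is a play converging to $x$. Hence $f(x)=\lim_k\sigma(p_k)\in C$. ∎

### 2.3. If $K$ exists, then I wins

Let $K$ be nonempty and compact, with $f|K$ nowhere continuous. Form a countable set $D\subseteq K$ by choosing a point from each nonempty set $K\cap B\cap f^{-1}(V)$, where $B\in\mathcal B$ and $V\in\mathcal V$. For every open $U$, the set $f(D\cap U)$ is dense in $f(K\cap U)$. When $U$ meets $K$, let $\delta(U)>0$ be their common diameter.

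Player I plays in stages $k=0,1,\dots$, each with a target $x_k\in D$. The first target is arbitrary.

- In each round $n$ of stage $k$, play a neighbourhood $U_n\in\mathcal B$ of $x_k$ with $\operatorname{diam}U_n\le2^{-n}$ and, if $n>0$, with $\overline{U_n}\subseteq U_{n-1}$.
- End the stage as soon as II answers with $d(y_n,f(x_k))<2^{-k}$. Call this round $n_k$, and choose $x_{k+1}\in D\cap U_{n_k}$ with
$$d\bigl(f(x_{k+1}),f(x_k)\bigr)\ge \delta(U_{n_k})/3. \tag{2}$$

Such a point exists because a set of diameter $\delta>0$ cannot lie in a ball of radius $\delta/3$.

If stage $k$ never ends, then $U_n\to x_k$ and $y_n\not\to f(x_k)$, so I wins.

Suppose that every stage ends. The nonempty compact sets $K\cap\overline{U_n}$ decrease, so they have a common point $x$. It lies in every $U_n$, and thus $U_n\to x$. Since $f|K$ is discontinuous at $x$, we have $\inf_n\delta(U_n)>0$. By (2), the sequence $(f(x_k))$ is not Cauchy. As $d(y_{n_k},f(x_k))\to0$, neither is $(y_{n_k})$. Again I wins. ∎

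### 2.4. If I wins, then $K$ exists

Let $\tau$ be a winning strategy for I. Suppose, for a contradiction, that every nonempty compact restriction of $f$ has a point of continuity.

Give $Q_n=\{q_0,\dots,q_n\}$ the discrete topology, and let $P=\prod_n Q_n$. This space is compact. No choice is needed for this, since $Q$ is enumerated.

When II plays $s\in P$, the moves $\tau(s|n)$ of I converge to a point $\varphi(s)\in X$. The map $\varphi\colon P\to X$ is continuous, because $s'|n=s|n$ implies $\varphi(s')\in\tau(s|n)$. Put $g=f\circ\varphi$. We shall find $s\in P$ with $s_n\to g(s)$. Playing this $s$ defeats $\tau$.

For a finite sequence $t$ from $Q$ and a set $V\in\mathcal V$, consider the compact set
$$[t,V]=\{s\in P : s \text{ extends } t,\text{ and } s_n\in V \text{ for all } n\ge|t|\}.$$
Call it a *$V$-box* if it is nonempty and $g$ maps it into $V$. For example, $P=[\varnothing,Y]$ is a $Y$-box.

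**Claim.** *For every $\varepsilon>0$, each $V$-box $R=[t,V]$ contains a $W$-box with $\operatorname{diam}W<\varepsilon$.*

The set $\varphi(R)$ is nonempty and compact, so $f|\varphi(R)$ is continuous at $\varphi(s)$ for some $s\in R$. Then $g|R$ is continuous at $s$. Since $g(s)\in V$, there is $W\in\mathcal V$ with $g(s)\in W\subseteq V$ and $\operatorname{diam}W<\varepsilon$. Take $m\ge|t|$ so large that $Q_m$ meets $W$ and $g$ maps
$$\{s'\in R: s'|m=s|m\}$$
into $W$. The displayed set contains $[s|m,W]$, which is nonempty because $Q_n$ meets $W$ for all $n\ge m$. So $[s|m,W]$ is a $W$-box inside $R$, proving the claim.

Iterating the claim gives $P\supseteq R_0\supseteq R_1\supseteq\cdots$, where $R_k$ is a $W_k$-box and $\operatorname{diam}W_k<2^{-k}$. By compactness there is $s\in\bigcap_kR_k$. Each $W_k$ contains $g(s)$, and contains $s_n$ for all large $n$. Hence $s_n\to g(s)$, a contradiction. ∎

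This completes the proof of Theorem 1.

## 3. Determinacy

Following [12], consider two statements.

- $\mathsf{GBT}$: a function between separable metrizable spaces is of Baire class 1 if and only if each of its nonempty compact restrictions has a point of continuity.
- $\mathsf{WHSP}$: if $A,B\subseteq\mathbb N^{\mathbb N}$ are disjoint and no $F_\sigma$ set separates $A$ from $B$, then there is a Cantor set $E\subseteq A\cup B$ in which both $A\cap E$ and $B\cap E$ are dense.

Here a set *separates $A$ from $B$* if it contains $A$ and misses $B$.

**Corollary 2** ([12]). *$\mathsf{GBT}$ is equivalent to the determinacy of $G(f)$ for all $f$ between separable metrizable spaces. Both hold in $\mathsf{ZF}+\mathsf{AD}$.*

*Proof.* By Theorem 1, $\mathsf{GBT}$ says that II has a winning strategy if and only if I has none. The players cannot both have one, so this is determinacy.

Now restrict I to moves in $\mathcal B$ and II to moves in $Q$. The restricted game can be coded as a game on $\mathbb N$, so $\mathsf{AD}$ determines it. Recall also that $\mathsf{AD}$ implies $\mathsf{AC}_\omega(\mathbb R)$. Sections 2.2 and 2.4 test strategies only against restricted moves, so they apply to this game. Thus either $f$ is of Baire class 1, or some nonempty compact restriction is nowhere continuous. By Theorem 1, $G(f)$ is determined. ∎

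In [12], the statement about $\mathsf{AD}$ is deduced from a Hurewicz separation theorem and the following equivalence. For completeness we include Notaro's proof of the equivalence, with binary expansions in place of his appeal to Engelking's theorem on closed maps.

**Proposition 3** ([12]). *$\mathsf{GBT}$ and $\mathsf{WHSP}$ are equivalent.*

*Proof.* Assume $\mathsf{GBT}$, and let $A,B$ satisfy the hypothesis of $\mathsf{WHSP}$. The indicator of $A$ on $A\cup B$ is not of Baire class 1. So its restriction to some nonempty compact $E\subseteq A\cup B$ is nowhere continuous. Both $A\cap E$ and $B\cap E$ are then dense in $E$. In particular $E$ has no isolated points, so it is a Cantor set.

Assume $\mathsf{WHSP}$. The "only if" half of $\mathsf{GBT}$ follows from Theorem 1. For the other half, suppose that $V\subseteq Y$ is open and $f^{-1}(V)$ is not $F_\sigma$. Regard $X$ as a subspace of $H=[0,1]^{\mathbb N}$. Let $\pi\colon2^{\mathbb N}\to H$ be the continuous surjection given by $2^{\mathbb N}\cong(2^{\mathbb N})^{\mathbb N}$ and binary expansions.

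Write $V=\bigcup_nC_n$ with each $C_n$ closed. For some $n$, no $F_\sigma$ subset of $H$ separates $A=f^{-1}(C_n)$ from $B=f^{-1}(Y\setminus V)$. Otherwise the union of the separating sets would be an $F_\sigma$ set with trace $f^{-1}(V)$ on $X$.

It follows that no $F_\sigma$ set $S\subseteq\mathbb N^{\mathbb N}$ separates $\pi^{-1}(A)$ from $\pi^{-1}(B)$, since the $\sigma$-compact set $\pi(S\cap2^{\mathbb N})$ would separate $A$ from $B$. Apply $\mathsf{WHSP}$ to these two preimages to get a Cantor set $E$, and put $K=\pi(E)\subseteq X$. Both $A\cap K$ and $B\cap K$ are dense in the compact set $K$. A continuity point of $f|K$ would therefore be mapped into both of the disjoint closed sets $C_n$ and $Y\setminus V$. So there is none. ∎

Di Prisco and Todorčević [7, Theorem 4.1] proved that $\mathsf{WHSP}$ holds in Solovay's model, even with $B\cap E$ countable. As in [12], it follows that $\mathsf{GBT}$ and the determinacy of these games hold there. This citation is not used elsewhere in the paper.

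## 4. Nonseparable domains

At the end of [12], Notaro asks whether Theorem 1 holds for arbitrary metrizable domains, and how much choice this would need. We answer the first question. We do not determine the least amount of choice.

**Theorem 4** ($\mathsf{ZFC}$). *Theorem 1 holds for every nonempty metrizable $X$ and separable metrizable $Y$.*

*Proof.* Sections 2.1 and 2.4 use the separability of $X$ only to limit the use of choice. In §2.3, let I play arbitrary open sets, and construct $D$ from a countable base of the compact metrizable space $K$.

For §2.2 we use Stone's theorem [13]: every open cover of a metrizable space has a locally finite open refinement. For each $i$, fix a locally finite open cover $\mathcal A_i$ of $X$ by sets of diameter at most $2^{-i}$. Redefine positions to be the sequences
$$(A_0,\ A_0\cap A_1,\ \dots,\ A_0\cap\dots\cap A_n),\qquad A_i\in\mathcal A_i,$$
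whose last set is nonempty. The proof of (1) is unchanged.

For each $n$, the family $(U_p\setminus W_p)_{|p|=n}$ is locally finite. Write each member as $\bigcup_jF_{p,j}$ with $F_{p,j}$ closed. Then $\bigcup_{|p|=n}F_{p,j}$ is closed for all $n$ and $j$. Hence the right side of (1) is again $F_\sigma$. ∎
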